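\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,mathpartir}

\newcommand{\Trocq}{\textsc{Trocq}}
\newcommand{\Par}[1]{\boxbox^{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tr}[3]{#1\mathrel{@}#2\mathrel{\because}#3}
\newcommand{\rel}{\mathsf{rel}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\isequiv}{\mathsf{IsEquiv}}
\newcommand{\isumap}{\mathsf{IsUmap}}
\newcommand{\dep}{\mathcal{D}}
\newcommand{\tgt}{\mathbb{T}}
\newcommand{\ta}{2_{\mathrm a}}
\newcommand{\tb}{2_{\mathrm b}}
\newcommand{\nrule}[3]{\inferrule{#1}{#2}\,(\textsc{#3})}

\begin{document}

\title{Trocq, Field by Field: Elementary Proofs of the Equivalence
and Abstraction Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
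\titlerunning{Trocq, Field by Field}
\institute{}
\maketitle

\begin{abstract}
The \Trocq{} proof transfer framework of Cohen, Crance and Mahboubi rests on
a symmetrical characterization of type equivalence, and on an abstraction
theorem built upon it. This article proves both from first principles. For
the first, one half of a \Trocq{} relation contracts to a function, and the
other half is then the definition of a half-adjoint equivalence. For the
second, one term per field serves all 36 annotations, so that a witness
depends only on the term it translates and on its type.
\end{abstract}

\section{Introduction}

Proof transfer turns a theorem about one representation of an object into a
theorem about another. Parametricity~\cite{reynolds,bjp} automates it by
interpreting types as relations, and univalent parametricity~\cite{tts} equips
these relations with equivalences. Cohen, Crance and
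Mahboubi~\cite{ccm,ccmj} interpolate between the two. In their framework,
\Trocq{}, a relation carries up to eight fields, four in each direction, and
an annotation on each universe says which ones are available.

Two theorems carry this framework. The \emph{equivalence
theorem}~\cite[Theorem~3]{ccm} identifies relations having all eight fields
with type equivalences. The \emph{abstraction theorem}~\cite[Theorem~6]{ccm}
says that the translation of a term produces a well-typed proof, or
\emph{witness}, that the term is related to its copy. All our references and
comparisons are to the conference version~\cite{ccm}.

\begin{example}[One type, several witnesses]\label{ex:coh}
Let $X,Y:\square^\top$ carry all the fields, let
$F:\square^{(\ta,0)}\to\square^\bot$ ask for only two, and let
$z:F\,(X\to Y)$. The argument of $F$ can be translated with two fields
directly, or with eight, six of which are then forgotten. Either witness may
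occur as an argument of the variable $F_R$ in the type of $z_R$. The
abstraction theorem thus requires these two witnesses to be convertible.
\end{example}

\paragraph{Functional relations are a detour.}
The original proof of the equivalence theorem passes through functional
relations, in three lemmas. The last one chains seven equivalences and leaves
an eighth to a Coq development. None of these lemmas is needed.

\paragraph{The induction needs coherence.}
The abstraction theorem is justified in~\cite{ccm} by an induction on
derivations, which is not spelled out, on top of combinators generated in Coq
for each annotation. By Example~\ref{ex:coh}, such an induction must also
compare different derivations.

\paragraph{Contributions.}
We give self-contained proofs of both theorems.
\begin{itemize}
\item The equivalence theorem is reduced to one contraction and three path
  inductions. The same proof identifies five other classes of the hierarchy.
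\item The combinators are built once per field. For products, they come from
  three composable retractions.
\item The abstraction theorem follows, without normalization, $\eta$-rules or
  case analysis on annotations. Its printed statement needs three
  adjustments, which we list in \S\ref{ssec:calculus}.
\end{itemize}

\paragraph{Outline.}
Section~\ref{sec:back} recalls the definitions. Section~\ref{sec:equiv} proves
the equivalence theorem and builds the combinators. Section~\ref{sec:abs}
proves the abstraction theorem, and Section~\ref{sec:concl} discusses related
work.

\section{Relations and their fields}\label{sec:back}

We first collect the textbook facts we use (\S\ref{ssec:hott}), then recall
the hierarchy of relations of \Trocq{} (\S\ref{ssec:hier}).

\subsection{Equivalences and univalence}\label{ssec:hott}

We work in intensional type theory, with universes $\square_i$ and function
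extensionality. We write $=$ for identity types and $\equiv$ for conversion.
As in~\cite{ccm}, equivalences are half-adjoint:
$A\simeq B$ is $\Sigma m:A\to B.\,\isequiv(m)$, where $\isequiv(m)$ consists
of $n:B\to A$ and
\[
\epsilon:\Pi y.\,m\,(n\,y)=y,\qquad
\eta:\Pi x.\,n\,(m\,x)=x,\qquad
\tau:\Pi x.\,\ap_m(\eta\,x)=\epsilon\,(m\,x).
\]
Besides the usual rules for paths and for reordering $\Pi$ and $\Sigma$, we
use the following facts~\cite[\S\S2.10, 2.15, 3.11, 4.2, 4.3, 4.7]{hott}.
\begin{description}
\item[(F1)] A map with a left and a right inverse is an equivalence.
  Equivalences satisfy the two-out-of-three property.
\item[(F2)] $\isequiv(m)$ is a proposition. If it holds, the type of right
  inverses of $m$ is contractible.
\item[(F3)] Evaluation at $\refl$ is an equivalence
  $(\Pi y.\,\Pi e:y_0=y.\,Q\,y\,e)\simeq Q\,y_0\,\refl$.
\item[(F4)] Under univalence, for any family $P$ of types in $\square_i$, the
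  type $\Sigma Q.\,\Pi z.\,P\,z\simeq Q\,z$ is the singleton
  $\Sigma Q.\,P=Q$ up to equivalence, hence is contractible.
\end{description}

\subsection{The hierarchy of relations}\label{ssec:hier}

\begin{definition}
The \emph{forward fields} (left) and \emph{backward fields} (right) of a
relation $R:A\to B\to\square_i$ are:
\[
\begin{array}{r@{\;:\;}l@{\qquad}r@{\;:\;}l}
m & A\to B & n & B\to A\\
g_1 & \Pi x\,y.\;m\,x=y\to R\,x\,y & h_1 & \Pi y\,x.\;n\,y=x\to R\,x\,y\\
g_2 & \Pi x\,y.\;R\,x\,y\to m\,x=y & h_2 & \Pi y\,x.\;R\,x\,y\to n\,y=x\\
k & \Pi x\,y\,r.\;g_1\,(g_2\,r)=r & l & \Pi y\,x\,r.\;h_1\,(h_2\,r)=r
\end{array}
\]
where the arguments $x,y$ are left implicit when these fields are applied.
\end{definition}
The two columns are the types $\isumap(R)$ and $\isumap(R^{-1})$
of~\cite{ccm}. The \emph{levels} $0,1,\ta,\tb,3,4$ stand for the sets
\[
\emptyset,\quad\{m\},\quad\{m,g_1\},\quad\{m,g_2\},\quad\{m,g_1,g_2\},\quad
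\{m,g_1,g_2,k\},
\]
or for their backward analogues. An \emph{annotation} $\alpha=(p,q)$ is the
union of a forward level $p$ and a backward level $q$. Annotations are ordered
by inclusion, from $\bot=(0,0)$ to $\top=(4,4)$, and are closed under unions.

The type $\Par{\alpha}_i\,A\,B$ is the nested $\Sigma$-type of a relation
$\rel:A\to B\to\square_i$ and of its fields in $\alpha$. We write $u.\varphi$
for the component $\varphi$ of $u$, and omit $i$ when it is clear.

\section{Type equivalence, field by field}\label{sec:equiv}

We prove the equivalence theorem (\S\ref{ssec:contract}), then equip the
relations on universes and products with their fields (\S\ref{ssec:comb}).

\subsection{Contracting the relation}\label{ssec:contract}

We start from a known instance of the Yoneda lemma~\cite{escardo}.

\begin{lemma}\label{lem:yoneda}
Any family of maps $\psi_y:(y_0=y)\to(y_0=y)$, where $y$ ranges over the type
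of $y_0$, is a family of equivalences.
\end{lemma}
\begin{proof}
By path induction, $\psi_y(e)=\psi_{y_0}(\refl)\cdot e$. Concatenation with a
fixed path is invertible.\qed
\end{proof}

\begin{lemma}\label{lem:graph}
Assume univalence, and fix $A,B:\square_i$ and $m:A\to B$. The type of
quadruples $(R,g_1,g_2,k)$ is contractible, and the graph
$R\,x\,y\triangleq(m\,x=y)$, with $g_1$ and $g_2$ the identity, provides a
center.
\end{lemma}
\begin{proof}
Fix $R$ and $g_1$. Let $S$ be the type of pairs $(g_2,k)$, that is, of
families of right inverses of $g_1$, and let $E$ be the proposition that $g_1$
is a family of equivalences. If $E$ holds, then $S$ is contractible by~(F2).
If $S$ is inhabited, then $g_2\circ g_1$ is invertible by
Lemma~\ref{lem:yoneda}, so $g_1$ also has a left inverse and $E$ holds
by~(F1). Thus $S$ is a proposition, and $S\simeq E$. The type of quadruples is
therefore equivalent to $\Sigma R.\,\Pi x\,y.\,(m\,x=y)\simeq R\,x\,y$, which
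is contractible by~(F4).\qed
\end{proof}

\begin{theorem}[Equivalence theorem]\label{thm:equiv}
Assume univalence. For all $A,B:\square_i$,
\[
(A\simeq B)\;\simeq\;\Par{\top}A\,B,\quad\text{that is,}\quad
(A\simeq B)\;\simeq\;\Sigma R.\,\isumap(R)\times\isumap(R^{-1}).
\]
\end{theorem}
\begin{proof}
In $\Par{\top}A\,B$, move $m$ to the front and contract $(R,g_1,g_2,k)$ by
Lemma~\ref{lem:graph}. There remain $m$, $n$ and
\begin{align*}
h_1&:\Pi y\,x.\;n\,y=x\to m\,x=y,\\
h_2&:\Pi y\,x.\;m\,x=y\to n\,y=x,\\
l&:\Pi y\,x\,(r:m\,x=y).\;h_1\,(h_2\,r)=r.
\end{align*}
Each line quantifies over a path with a free endpoint, so~(F3) applies. It
replaces $h_1$ by $\epsilon:\Pi y.\,m\,(n\,y)=y$, with
$h_1\,q=(\ap_m\,q)^{-1}\cdot\epsilon\,y$. It replaces $h_2$ by its value
$\eta:\Pi x.\,n\,(m\,x)=x$ at $\refl$. Finally, it replaces $l$ by
\[
\Pi x.\;(\ap_m(\eta\,x))^{-1}\cdot\epsilon\,(m\,x)=\refl,
\]
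which is equivalent to the type of $\tau$. We are left with
$(m,n,\epsilon,\eta,\tau):A\simeq B$.\qed
\end{proof}

\begin{remark}\label{rmk:dict}
The proof matches $n,h_1,h_2,l$ with $n,\epsilon,\eta,\tau$ one at a time. So
it also shows that, for $q=0,1,\ta,\tb,3$, the type $\Par{(4,q)}A\,B$ is
equivalent to that of functions $A\to B$ equipped respectively with nothing, a
map back, a right inverse, a left inverse, a two-sided inverse. Univalence is
implicit in the original statement and cannot simply be dropped: when $A$ and
$B$ are the unit type, the theorem implies that all contractible types in
$\square_i$ are equal.
\end{remark}

\subsection{Universes and products}\label{ssec:comb}

The requirements on annotations are those of~\cite[\S3.3]{ccm}. A pair
$(\alpha,\beta)$ is in $\dep_\square$ when $\alpha=\top$ or
$\beta\in\{0,1,\ta\}^2$. For $*\in\{\Pi,\to\}$, we have
$\dep_*(p,q)=((\delta_*q,\delta_*p),(p,q))$, where:
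\[
\begin{array}{c|cccccc}
p & \ 0\ & \ 1\ & \ \ta\ & \ \tb\ & \ 3\ & \ 4\ \\\hline
\delta_\Pi\,p & 0 & \ta & 4 & \ta & 4 & 4\\
\delta_\to\,p & 0 & 1 & \tb & \ta & 3 & 4
\end{array}
\]

\begin{proposition}\label{prop:sort}
For $(\alpha,\beta)\in\dep_\square$, there is a tuple
$p^{\alpha,\beta}_{\square_i}:\Par{\beta}_{i+1}\,\square_i\,\square_i$ whose
relation is $\Par{\alpha}_i$. Each field is given by a term independent of
$\beta$. Only $g_2,k,h_2,l$ use univalence.
\end{proposition}
\begin{proof}
The identity relation on a type $X$ has all eight fields: take
$m,n,g_1,g_2$ to be identities, and $h_1,h_2$ to be path inversion. This gives
a term of type $\Par{\alpha}X\,X$. On the universe, let $m$ and $n$ be the
identity, and define $g_1$ and $h_1$ from this term by path induction.

The other fields are only required when $\alpha=\top$.
Theorem~\ref{thm:equiv} and univalence then give a family of equivalences
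$s:\Par{\top}X\,Y\to(X=Y)$. By Lemma~\ref{lem:yoneda}, $s\circ g_1$ is an
equivalence, hence so is $g_1$. Its inverse provides $g_2$ and $k$. For $h_2$
and $l$, follow $s$ by path inversion and argue likewise.\qed
\end{proof}

\begin{proposition}\label{prop:pi}
Let $A,A':\square_i$, and let $B,B':\square_i$ depend on $x:A$ and $x':A'$
respectively. Let $(\alpha,\beta)=\dep_\Pi(\gamma)$, $a:\Par{\alpha}A\,A'$ and
$b:\Pi x\,x'\,(r:a.\rel\,x\,x').\,\Par{\beta}B\,B'$. There is a tuple
$p^\gamma_\Pi(a,b):\Par{\gamma}\,(\Pi x:A.\,B)\,(\Pi x':A'.\,B')$ whose
relation is
\[
\lambda f\,f'.\;\Pi x\,x'\,(r:a.\rel\,x\,x').\;
(b\,x\,x'\,r).\rel\,(f\,x)\,(f'\,x').
\]
When $B$, $B'$ and $b$ are constant, there is such a tuple $p^\gamma_\to(a,b)$
for $(\alpha,\beta)=\dep_\to(\gamma)$. In both cases, each component is given
by a term which is independent of $\gamma$ and $i$, accesses $a$ and the
values of $b$ only through their components, and does not use univalence.
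\end{proposition}
\begin{proof}
We build the forward fields. The backward ones are obtained by exchanging the
two sides. Let $n,h_1,h_2,l$ be the backward fields of $a$, and put
$\rho\,x'\triangleq h_1\,\refl:a.\rel\,(n\,x')\,x'$. Put
$b_{x'}\triangleq b\,(n\,x')\,x'\,(\rho\,x')$ for a product, and
$b_{x'}\triangleq b$ for an arrow. The map is
\[
m\,f\triangleq\lambda x'.\;b_{x'}.m\,(f\,(n\,x')).
\]
For given $f$ and $f'$, consider the four types:
\begin{align*}
T_0&\triangleq(m\,f=f'), &
T_2&\triangleq\Pi x'.\;b_{x'}.\rel\,(f\,(n\,x'))\,(f'\,x'),\\
T_1&\triangleq\Pi x'.\;m\,f\,x'=f'\,x', &
T_3&\triangleq\Pi x\,x'\,r.\;(b\,x\,x'\,r).\rel\,(f\,x)\,(f'\,x').
\end{align*}
We give maps $T_0\rightleftarrows T_1\rightleftarrows T_2\rightleftarrows T_3$
such that each leftward map is a right inverse of the rightward one. The two
composites are then $g_1$ and $g_2$, and $k$ holds because right inverses
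compose.

The first pair is function extensionality. The second applies $b_{x'}.g_1$ and
$b_{x'}.g_2$ pointwise, and its law is $b_{x'}.k$. In the third, the leftward
map is $\res\,w\triangleq\lambda x'.\,w\,(n\,x')\,x'\,(\rho\,x')$. The
rightward map $\ext$ is a transport, and it suffices to check
$\ext\,(\res\,w)=w$ pointwise.
\begin{itemize}
\item \emph{Product.} Path induction on $q:n\,x'=x$ gives
  $(n\,x',\rho\,x')=(x,h_1\,q)$ in $\Sigma x.\,a.\rel\,x\,x'$. Taking
  $q=h_2\,r$ and using $l$, we get a path $\kappa:(n\,x',\rho\,x')=(x,r)$. Let
  $\ext\,v\,x\,x'\,r$ be the transport of $v\,x'$ along $\kappa$. The law
  holds because the dependent function $(x,r)\mapsto w\,x\,x'\,r$ respects
  $\kappa$.
\item \emph{Arrow.} Let $\ext\,v\,x\,x'\,r$ be the transport of $v\,x'$ along
  $h_2\,r:n\,x'=x$. By path induction, the transport of $\res\,w\,x'$ along
  any $q:n\,x'=x$ equals $w\,x\,x'\,(h_1\,q)$. Take $q=h_2\,r$ and use $l$.
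\end{itemize}
It remains to read off what each term uses:
\[
\begin{array}{l|c|c|c|c}
\text{field} & m & g_1 & g_2 & k\\\hline
\text{from $a$ (product)}\ & \ n,h_1\ & \text{all four} & n,h_1
  & \ \text{all four}\ \\
\text{from $a$ (arrow)} & n & n,h_2 & n,h_1 & \text{all four}\\
\text{from $b$} & m & \ m,g_1\ & \ m,g_2\ & \text{all four}
\end{array}
\]
Taking unions of columns yields exactly $\dep_\Pi$ and $\dep_\to$.\qed
\end{proof}

\section{A coherent calculus of witnesses}\label{sec:abs}

After describing subtyping (\S\ref{ssec:coe}), we state the abstraction
theorem (\S\ref{ssec:calculus}). We show that witnesses do not depend on
derivations (\S\ref{ssec:coh}), and then type them (\S\ref{ssec:typing}).

\subsection{Subtyping and coercions}\label{ssec:coe}

The source terms are
\[
M,N,A,B::=\square_i^\alpha\mid x\mid M\,N\mid\lambda x:A.\,M\mid
\Pi x:A.\,B\mid A\to B,
\]
with $\beta$-conversion on raw terms. A \emph{product} is a term of either of
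the last two forms. Where we say so, $\Pi x:A.\,B$ stands for any product,
with $x$ unused in the case of an arrow. The \emph{sorts}
$s,t$ are the terms $\square_i^\alpha$, ordered by
$\square_i^\alpha\le\square_j^\beta$ when $i\le j$ and $\alpha\supseteq\beta$.

\begin{definition}
\emph{Coercions} are given by
$c,d::=1\mid{\downarrow^s_t}\mid c\Rightarrow d$, for $s\le t$, with the
identifications ${\downarrow^s_s}=1$ and $(1\Rightarrow1)=1$. The judgment
$c:A\le B$ is generated by three clauses:
\begin{itemize}
\item $1:A\le B$ if $A\equiv B$;
\item ${\downarrow^s_t}:A\le B$ if $A\equiv s$, $B\equiv t$ and $s\le t$;
\item $(c\Rightarrow d):A\le B$ if $A$ and $B$ are convertible to products
  $\Pi x:A_1.\,A_2$ and $\Pi x:B_1.\,B_2$, of either kind, with $c:B_1\le A_1$
  and $d:A_2\le B_2$.
\end{itemize}
\end{definition}
Coercions act on witnesses, and $1\,u$ is $u$. For coercions other than $1$,
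${\downarrow^s_t}\,u$ is the tuple of $u.\rel$ and of the fields of $u$ listed
in $t$, and $(c\Rightarrow d)\,u$ is
$\lambda x\,x'\,x_R.\,d\,(u\,x\,x'\,(c\,x_R))$. In all cases, for $\varphi$
equal to $\rel$ or listed in $t$,
\begin{equation}\label{eq:act}
({\downarrow^s_t}\,u).\varphi\equiv u.\varphi,\qquad
((c\Rightarrow d)\,u)\,N\,N'\,v\equiv d\,(u\,N\,N'\,(c\,v)).
\end{equation}
The judgment $c:A\le B$ is clearly stable under conversion and substitution.
By the Church--Rosser theorem, sorts and products are distinct and injective
up to conversion. So if one side is convertible to a sort, or to a product,
then so is the other, and the judgment can be derived by the corresponding
clause.

\begin{lemma}\label{lem:coe}
There is at most one $c:A\le B$. If $c:A\le B$ and $d:B\le C$, there is a
coercion $d\circ c:A\le C$ such that $(d\circ c)\,u\equiv d\,(c\,u)$.
\end{lemma}
\begin{proof}
If $A\equiv B$, every derivation yields $1$, by induction and injectivity.
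Otherwise, any two derivations end with the same clause, and uniqueness
follows by induction. Define composition with unit $1$ by
\[
{\downarrow^{t}_{t_1}}\circ{\downarrow^s_t}={\downarrow^s_{t_1}},\qquad
(d_1\Rightarrow d_2)\circ(c_1\Rightarrow c_2)
=(c_1\circ d_1)\Rightarrow(d_2\circ c_2).
\]
Then $d\circ c:A\le C$ by induction: either one derivation uses the first
clause, or both end with the same clause. The equation is trivial if $c$ or
$d$ is $1$. Otherwise $d\circ c\ne1$, by induction and antisymmetry of the
order on sorts, and the equation follows from~\eqref{eq:act} by
induction.\qed
\end{proof}

\subsection{The calculus and its abstraction theorem}\label{ssec:calculus}

Witnesses live in a target theory $\tgt$, namely the type theory of
Section~\ref{sec:back}. Its conversion is generated on raw terms by $\beta$
and the computation rules for pairs and paths; $\eta$ holds propositionally,
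which suffices for Section~\ref{sec:equiv}. Its cumulativity is the relation
$\le$ without annotations. Its axioms carry no universe index. Its
abstractions carry no domain, like those of the witnesses in~\cite{ccm}. A
source term is read in $\tgt$ by erasing annotations and domains, and by
reading arrows as $\Pi$-types.

We use the ordinary syntactic metatheory of $\tgt$, as
in~\cite{luo,bs}: confluence, weakening, substitution, generation, subject
reduction, and well-formedness of the types of typable terms.

The rules of \Trocq{} are in Figure~\ref{fig:rules}. Their output term is
always the copy $M'$ of $M$ with primed variables, so we leave it out of the
judgment. Forgetting witnesses gives the typing rules of the annotated
calculus. Two further subtyping rules of~\cite{ccm} are covered by
Remark~\ref{rmk:sub}.

\begin{figure}[t]
\begin{mathpar}
\nrule{(\alpha,\beta)\in\dep_\square}
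 {\Delta\vdash\tr{\square_i^\alpha}{\square_{i+1}^\beta}
  {p_{\square_i}^{\alpha,\beta}}}{Sort}

\nrule{(x:A)\in\Delta}{\Delta\vdash\tr{x}{A}{x_R}}{Var}

\nrule{\Delta\vdash\tr{M}{\Pi x:A.\,B}{u}\\ \Delta\vdash\tr{N}{A}{v}}
 {\Delta\vdash\tr{M\,N}{B[N/x]}{u\,N\,N'\,v}}{App}

\nrule{{[\Delta\vdash A\ \mathrm{type}]}\\ \Delta,x:A\vdash\tr{M}{B}{u}}
 {\Delta\vdash\tr{\lambda x:A.\,M}{\Pi x:A.\,B}{\lambda x\,x'\,x_R.\,u}}{Lam}

\nrule{(\alpha,\beta)=\dep_\Pi(\gamma)\\
  \Delta\vdash\tr{A}{\square_i^\alpha}{a}\\
  \Delta,x:A\vdash\tr{B}{\square_i^\beta}{b}}
 {\Delta\vdash\tr{\Pi x:A.\,B}{\square_i^\gamma}
  {p_\Pi^\gamma(a,\lambda x\,x'\,x_R.\,b)}}{Pi}

\nrule{(\alpha,\beta)=\dep_\to(\gamma)\\
  \Delta\vdash\tr{A}{\square_i^\alpha}{a}\\
  \Delta\vdash\tr{B}{\square_i^\beta}{b}}
 {\Delta\vdash\tr{A\to B}{\square_i^\gamma}{p_\to^\gamma(a,b)}}{Arrow}

\nrule{\Delta\vdash\tr{M}{A}{u}\\ c:A\le B\\ {[\Delta\vdash B\ \mathrm{type}]}}
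 {\Delta\vdash\tr{M}{B}{c\,u}}{Conv}
\end{mathpar}
\caption{The rules of \Trocq{}. Rule \textsc{App} accepts both kinds of
product, and $\Delta\vdash A\ \mathrm{type}$ means that $A$ has a witness at
some sort.}\label{fig:rules}
\end{figure}

We depart from the printed presentation in three ways.
\begin{enumerate}
\item \emph{Contexts and well-formedness.} The printed conclusion is stated in
  a context declaring neither $x'$ nor $x_R$, and in a calculus without pairs
  or paths. We use $\tgt$ and the usual tripled context. We also spell out the
  customary well-formedness premises, in brackets.
\item \emph{Trivial weakenings.} Between equal sorts or products, the printed
  weakening $\eta$-expands its argument, whereas $1$ leaves it alone. The two
  agree under $\eta$. Without $\eta$, the expansion would produce inconvertible
  arguments of $F_R$ in Example~\ref{ex:coh}.
\item \emph{Arrows.} A product records which of \textsc{Pi} and
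  \textsc{Arrow} translates it. The two kinds are subtypes of one another, but
  are not convertible. If both rules applied to $X\to Y$ in
  Example~\ref{ex:coh}, the theorem would be false for the above combinators:
  the normal form of the field $g_1$ contains $X_R.l$ with one rule, and not
  with the other.
\end{enumerate}

A context $\Delta$ is \emph{well-formed} when the type $A$ of each entry $x:A$
has a witness $a$ at some sort, in the part of $\Delta$ preceding it. Choose
any such witnesses, and let $[\Delta]$ be obtained by replacing each entry
with $x:A,\ x':A',\ x_R:a.\rel\,x\,x'$.

\begin{theorem}[Abstraction theorem]\label{thm:abs}
Let $\Delta$ be well-formed. If $\Delta\vdash\tr{M}{A}{u}$ and
$\Delta\vdash\tr{A}{\square_i^\alpha}{a}$, then in $\tgt$ the context
$[\Delta]$ is well-formed, and
\[
[\Delta]\vdash M':A'\qquad\text{and}\qquad[\Delta]\vdash u:a.\rel\,M\,M'.
\]
Univalence is not needed if all instances of \textsc{Sort} in these
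derivations, including those for $\Delta$, have $\beta\in\{0,1,\ta\}^2$.
\end{theorem}
By renaming, $M':A'$ also holds in the annotated calculus, in the primed
context. Like the original, the theorem concerns the calculus without
constants.

\subsection{Coherence}\label{ssec:coh}

Coherence is a statement about raw terms, so well-formedness can be ignored.
Let $\Vdash$ be the judgment defined by Figure~\ref{fig:rules} without the
bracketed premises, in arbitrary contexts. It contains $\vdash$. By
Lemma~\ref{lem:coe}, and up to conversion of its witness, every derivation
ends with the rule for the head constructor of its term, followed by a single
\textsc{Conv}.

\begin{lemma}\label{lem:red}
Suppose that $\Delta\Vdash\tr{M}{B}{u}$.
\begin{enumerate}
\item Let $\sigma$ be a substitution with
  $\Delta_1\Vdash\tr{x\sigma}{A\sigma}{v_x}$ for all $x:A$ in $\Delta$, and
  let $\hat\sigma$ send $x,x',x_R$ to $x\sigma,(x\sigma)',v_x$. Then
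  $\Delta_1\Vdash\tr{M\sigma}{B\sigma}{u\hat\sigma}$.
\item If $M$ reduces to $M_1$, then $\Delta\Vdash\tr{M_1}{B}{u_1}$ for some
  $u_1\equiv u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item~1 is an induction on the derivation, first for extensions of the context
and then in general. Substitution does not change coercions.

For item~2, consider one step and use induction on the derivation. The case of
\textsc{Conv} is immediate. For a step in a proper subterm, reapply the same
rule. The type of the conclusion or of a bound variable may change up to
conversion, which \textsc{Conv} or item~1 repairs with the coercion $1$.

There remains a redex $(\lambda x:C.\,P)\,N$ derived by \textsc{App}, with
$\tr{N}{A}{v}$ and with the abstraction at a product $\Pi x:A.\,B_0$. We have
$\Delta,x:C\Vdash\tr{P}{D}{w}$ for some $D$ and $w$, and the witness of the
abstraction is $(c\Rightarrow d)\,(\lambda x\,x'\,x_R.\,w)$ up to conversion,
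where $c:A\le C$ and $d:D\le B_0$. By~\eqref{eq:act},
$u\equiv d\,(w[N/x,\,N'/x',\,c\,v/x_R])$. Item~1 and \textsc{Conv} give this
very witness to $P[N/x]$ at $B_0[N/x]$.\qed
\end{proof}

\begin{lemma}[Coherence]\label{lem:coh}
If $\Delta\Vdash\tr{M}{A}{u}$, $\Delta\Vdash\tr{N}{A}{v}$ and $M\equiv N$,
then $u\equiv v$.
\end{lemma}
\begin{proof}
By Church--Rosser and Lemma~\ref{lem:red}, we may assume that $M$ is $N$.
Since coercions are unique, it suffices to find a \emph{principal pair}
$(C,w)$ for $M$: one such that every $\Delta\Vdash\tr{M}{A}{u}$ satisfies
$u\equiv c\,w$ for some $c:C\le A$. The pair itself need not be derivable. We
build it by induction on $M$. Since coercions compose, we need only check
derivations not ending with \textsc{Conv}.

\emph{Variable $x$.} Take its declared type and $x_R$.

\emph{Abstraction $\lambda x:A.\,P$.} If $(C,w)$ is principal for $P$, take
$(\Pi x:A.\,C,\ \lambda x\,x'\,x_R.\,w)$. A coercion $c$ for the body gives
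$1\Rightarrow c$ for the abstraction.

\emph{Application $P\,Q$.} Let $(C,w)$ and $(D,z)$ be principal for $P$ and
$Q$. Then $C$ is convertible to a product $\Pi x:C_1.\,C_2$. In any instance
of \textsc{App}, say at $\Pi x:A.\,B$, the witnesses of the premises are
convertible to $(c_1\Rightarrow c_2)\,w$ and $d\,z$, with $c_1:A\le C_1$,
$c_2:C_2\le B$ and $d:D\le A$. The witness of the conclusion is convertible to
$c_2\,(w\,Q\,Q'\,(e\,z))$, where $e=c_1\circ d$. As $e$ is the unique coercion
for $D\le C_1$, it does not depend on the instance. Take
$(C_2[Q/x],\ w\,Q\,Q'\,(e\,z))$.

\emph{Sort or product.} The witness is a tuple. Any two such tuples have
convertible components wherever both are defined. For a sort, this is
Proposition~\ref{prop:sort}. For a product, it holds for the witnesses of the
two premises by induction and~\eqref{eq:act}, hence for the conclusion by
Proposition~\ref{prop:pi}. Let $\gamma$ be the union of the annotations of all
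these tuples, and let $w$ collect their components. Take
$(\square_0^\gamma,w)$.\qed
\end{proof}

Call $A$ a \emph{pretype} in $\Delta$ if $\Delta\Vdash\tr{A}{s}{a}$ for a sort
$s$, and put $\sem{A}\triangleq a.\rel$. Any two sorts have an upper bound
$\square_j^\bot$, and coercions between sorts preserve $\rel$.
Lemmas~\ref{lem:red} and~\ref{lem:coh} and the rules thus give:
\begin{description}
\item[(R1)] Up to conversion, $\sem{A}$ depends only on $\Delta$ and on the
  conversion class of $A$. Pretypes are closed under reduction and under the
  substitutions of Lemma~\ref{lem:red}, and
  $\sem{A\sigma}\equiv\sem{A}\hat\sigma$.
\item[(R2)] Sorts are pretypes, and
  $\sem{\square_i^\alpha}\equiv\Par{\alpha}_i$. A $\Pi$-type is a pretype if
  its components are. If a product of either kind is a pretype, then so are
  its components, and $\sem{\Pi x:A.\,B}$ is convertible to
  \[
  \lambda f\,f'.\;\Pi(x:A)\,(x':A')\,(x_R:\sem{A}\,x\,x').\;
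  \sem{B}\,(f\,x)\,(f'\,x').
  \]
\end{description}

\subsection{Typing the witnesses}\label{ssec:typing}

Let $\Theta$ range over well-formed contexts of $\tgt$. Call a term
\emph{legal} if it is convertible to a well-formed type, and write
$\Theta\vdash u:X$ as soon as $u$ has a type convertible to $X$. This is
ordinary typing when $X$ is well-formed. By confluence and subject reduction,
a legal product is convertible to a well-formed product. Hence its components
are legal, and the rules for application and abstraction remain valid in this
sense.

\begin{lemma}\label{lem:typecoe}
Let $c:A\le B$, with $A$ and $B$ pretypes in $\Delta$. Suppose that, in
$\Theta$, we have $f:A$, $f':A'$ and $u:\sem{A}\,f\,f'$, and that
$\sem{B}\,f\,f'$ is legal. Then $\Theta\vdash c\,u:\sem{B}\,f\,f'$.
\end{lemma}
\begin{proof}
We use induction on the derivation of $c:A\le B$. By~(R1), in the second and
third clauses we may replace $A$ and $B$ by the sorts or products they reduce
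to. If $c=1$, a direct induction using (R1) and (R2) shows that $A\equiv B$ in
$\tgt$ and that $\sem{A}\equiv\sem{B}$, so we are done. For sorts, $c\,u$
selects components of $u$, and cumulativity applies to $u.\rel$.

Otherwise $c=(c_1\Rightarrow c_2)$, with $c_1:B_1\le A_1$ and
$c_2:A_2\le B_2$. By~(R2) and legality, we can extend $\Theta$ with $x$, $x'$
and $x_R$, of types convertible to $B_1$, $B_1'$ and $\sem{B_1}\,x\,x'$, and
$\sem{B_2}\,(f\,x)\,(f'\,x')$ is legal there. By cumulativity, $f\,x$,
$f'\,x'$ and $u\,x\,x'$ are typable. In particular, the domain
$\sem{A_1}\,x\,x'$ of the type of $u\,x\,x'$ is legal. By induction,
$c_1\,x_R$ has this type, so
\[
u\,x\,x'\,(c_1\,x_R)\;:\;\sem{A_2}[c_1\,x_R/x_R]\,(f\,x)\,(f'\,x'),
\]
where $\sem{A_2}$ is taken in $\Delta,x:A_1$. By~(R1),
$\sem{A_2}[c_1\,x_R/x_R]$ is the relation of $A_2$ in $\Delta,x:B_1$. Apply
the induction hypothesis to $c_2$ in that context, and abstract over
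$x,x',x_R$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:abs}]
Say that $\Theta$ \emph{realizes} $\Delta$ if, for all $x:A$ in $\Delta$, the
term $A$ is a pretype and $\Theta$ gives $x,x',x_R$ the types
$A,A',\sem{A}\,x\,x'$. We show by induction on $\Delta\vdash\tr{M}{A}{u}$
that, if $\Theta$ realizes $\Delta$, then $A$ is a pretype and
\[
\Theta\vdash M:A,\qquad\Theta\vdash M':A',\qquad
\Theta\vdash u:\sem{A}\,M\,M'.
\]
For a premise $\Delta\vdash\tr{A}{s}{a}$, this claim and~(R2) say that $A$ and
$A'$ are types, and that $a.\rel$ is a relation between them. Therefore:
\begin{equation}\label{eq:ext}
\Theta,\ x:A,\ x':A',\ x_R:a.\rel\,x\,x'\quad
\text{is well-formed and realizes}\quad\Delta,x:A.
\end{equation}
The first two typings follow rule by rule. We check the rest.
\begin{itemize}
\item \textsc{Var} is the hypothesis on $\Theta$, and \textsc{Sort} is
  Proposition~\ref{prop:sort}.
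\item \textsc{Arrow} and \textsc{Pi} are Proposition~\ref{prop:pi}, using
  \eqref{eq:ext} for the codomain of \textsc{Pi}.
\item \textsc{Lam} follows from \eqref{eq:ext}, abstraction and~(R2).
\item For \textsc{App}, (R2) gives $u\,N\,N'\,v$ the type
  \[\sem{B}[N/x,\,N'/x',\,v/x_R]\,(M\,N)\,(M'\,N').\]
  By~(R1), $B[N/x]$ is a pretype, and this relation is $\sem{B[N/x]}$.
\item For \textsc{Conv}, the bracketed premise shows that $B$ is a pretype
  and, by cumulativity, that $\sem{B}\,M\,M'$ is legal. Apply
  Lemma~\ref{lem:typecoe}.
\end{itemize}
Iterating~\eqref{eq:ext} shows that $[\Delta]$ is well-formed and realizes
$\Delta$. The claim, applied to both derivations, shows that $A'$ and
$a.\rel\,M\,M'$ are well-formed, and that $M'$ and $u$ have these types, since
$\sem{A}\equiv a.\rel$. Univalence enters only through
Proposition~\ref{prop:sort}, for $\beta\notin\{0,1,\ta\}^2$.\qed
\end{proof}

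\begin{remark}\label{rmk:sub}
Besides rules for conversion, sorts and products, the subtyping
$\preccurlyeq$ of~\cite{ccm} derives $M\,N\preccurlyeq M_1\,N$ and
$\lambda x:A.\,M\preccurlyeq\lambda x:A.\,M_1$ from $M\preccurlyeq M_1$. This
adds no instance of \textsc{Conv}, whose two types are pretypes by the proof
above. Indeed, $M\preccurlyeq M_1$ implies
$(M\sigma)\,\vec N\le(M_1\sigma)\,\vec N$ for all substitutions $\sigma$ and
arguments $\vec N$ making each side a pretype in some context. We check this
by induction on the derivation. Conversion is immediate. Sorts and products
cannot be applied, so for them $\vec N$ is empty, and (R2) lets us pass to the
components. For the application rule, lengthen $\vec N$. For the abstraction
rule, $\vec N$ is not empty, because an abstraction is not a pretype: contract
the head redexes using~(R1), and extend $\sigma$.
\end{remark}

\section{Conclusion}\label{sec:concl}

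Once a \Trocq{} relation is contracted to a graph, its backward fields are
those of a half-adjoint equivalence. This observation replaces Lemmas~2, 3
and~4 of~\cite{ccm}, and Remark~\ref{rmk:dict} comes at no extra cost.
Building the combinators field by field then reduces the tables of
annotations to a list of what each term uses, and it is the reason why
coherence holds. Section~\ref{sec:abs} is longer than the one-line proof
in~\cite{ccm}, because it supplies the argument which that induction needs.
Our proofs have not been mechanized.

The hierarchy, the calculus and both theorems are due to Cohen, Crance and
Mahboubi, who adapt a presentation of equivalence by Altenkirch and
Kaposi~\cite{ak}. Lemma~\ref{lem:yoneda}, and the fact that a retract of an
identity family is equivalent to it, are taken from
Escard\'o~\cite{escardo}, who also derives from Yoneda arguments the
correspondence between functions and functional relations. The maps in
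Proposition~\ref{prop:pi} are the expected ones, close to those of univalent
parametricity~\cite{tts} and of the \Trocq{} library.

Proving coherence through least types is a classical
method~\cite{bcgs,cg}. For dependent types, the closest work is that of
Laurent, Lennon-Bertrand and Maillard~\cite{llm}, who identify the functor
laws for coercions as the key to elaborating subsumption.
Lemma~\ref{lem:coe} is a simple instance of these laws, which holds here by
$\beta$-conversion alone. Other transfer tools, such as the recent Lean tactic
of Chen and Raggi~\cite{cr}, compose registered rules about
proposition-valued relations, and do not address the theorems considered here.

\end{document}
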